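\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem*{thmA}{Theorem~\ref{thm:homeo}}
\newtheorem*{thmB}{Theorem~\ref{thm:embed}}
\newtheorem*{thmC}{Theorem~\ref{thm:cat}}
\newtheorem*{thmD}{Theorem~\ref{thm:split}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Dn}{\mathbb{D}}
\newcommand{\D}{\mathcal{D}}
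\newcommand{\inte}{\operatorname{int}}

\title{Self-affine Manifolds and Their Exteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the $3$-manifolds that occur as self-affine $\Z^3$-tiles. A compact $3$-manifold is homeomorphic to such a tile if and only if it embeds in $\R^3$ and each of its components has connected boundary. In particular all knot exteriors occur, which disproves the conjecture of Conner and Thuswaldner that every self-affine $3$-manifold is a handlebody. We also determine the possible tame embeddings. A tame compact connected $3$-manifold in $\R^3$ can be carried onto a self-affine $\Z^3$-tile by a homeomorphism of $\R^3$ if and only if its \emph{exterior} in $\Sp^3$ is a handlebody. Thus a knotted solid torus is never a self-affine $\Z^3$-tile.

Both classifications rest on two results that hold in every dimension $n\ge3$. The exterior of a self-affine $n$-manifold has Lusternik--Schnirelmann category at most one, and every smooth compact domain whose exterior splits into two balls can be carried onto a self-affine tile. As applications we refute the $n$-dimensional handlebody conjecture, list all homology groups of self-affine $n$-manifolds, and decide which closed submanifolds of $\Sp^n$ have a self-affine complement.
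\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A self-affine tile is specified by an integer matrix and a finite set of digits, and its topology is hard to read off from these data. This paper treats the inverse problem: which manifolds are self-affine tiles, and how can they be situated in space? In dimension three the first question turns out to have only the obvious restrictions. The second one has a strong restriction, which concerns the complement of the tile and not the tile itself.

The basic theory of self-affine tiles was developed by Lagarias and Wang~\cite{LW96,LW97}, among others. In the plane a tile with connected interior is a disk~\cite{LRT}. Gelbrich~\cite{Gel} asked whether certain tiles in $\R^3$ are balls. Conner and Thuswaldner~\cite{CT} answered this by developing a theory of \emph{models} of tiles. Their main theorem \cite[Theorem~7.5]{CT} states that a self-affine $\Z^3$-tile with connected interior and $1$-LCC boundary is a manifold exactly if it has a semi-contractible monotone model bounded by a closed surface. They also constructed examples for the handlebodies of all genera \cite[Section~8.4]{CT}. Families of tiles that are balls, or are bounded by spheres, were found in \cite{KLT,DLN18,DLN22,TZ20,TZ21}. To our knowledge, no connected self-affine $3$-manifold other than a handlebody has been exhibited.

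More is known about \emph{rep-tiles}, whose pieces may be rotated. Blair, Marley, and Richards~\cite{BMR} classified the polyhedral rep-tiles in $\R^3$ up to homeomorphism, and asked whether their examples can be turned into self-affine tiles that are not handlebodies. Blair, Cahn, Kjuchukova, and Schwartz~\cite{BCKS} then proved that every smooth compact $n$-manifold in $\R^n$ with connected boundary is isotopic to a rep-tile. Both constructions depend on rotations. We shall see that with translations alone the first result survives and the second does not.

\subsection{The handlebody conjectures}
Throughout the paper $n\ge3$ and $\Sp^n=\R^n\cup\{\infty\}$. A \emph{$\Z^n$-tile} is a compact subset of $\R^n$, equal to the closure of its interior, whose $\Z^n$-translates cover $\R^n$ and have pairwise disjoint interiors.

\begin{definition}[Self-affine manifold]
Let $A$ be an integer $n\times n$ matrix all of whose eigenvalues have modulus greater than one, and let $\D\subset\Z^n$ be a complete residue system modulo $A\Z^n$. By \cite{Hut} there is exactly one nonempty compact set $T=T(A,\D)$ with
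\begin{equation}\label{eq:set}
AT=T+\D .
\end{equation}
If $T$ is a $\Z^n$-tile, it is called a \emph{self-affine $\Z^n$-tile}. If in addition it is a topological $n$-manifold with boundary, not necessarily connected, we call it a \emph{self-affine $n$-manifold}.
\end{definition}

Conjecture~1 of \cite{CT} asserts that every self-affine $3$-manifold is homeomorphic to a handlebody, and Conjecture~2 asserts the same in dimension $n$. By a handlebody we mean a ball with $1$-handles attached. We show that both conjectures fail for connected tame tiles.

\subsection{The classification problem}
A \emph{domain} is a nonempty compact topological $n$-manifold $M\subset\R^n$. Its \emph{exterior} is $\Sp^n\setminus\inte M$. Two compact subsets of $\R^n$ are \emph{equivalent} if some homeomorphism of $\R^n$ maps one onto the other. A domain in $\R^3$ is \emph{tame} if it is equivalent to a smooth one; this holds whenever its boundary is locally flat or $1$-LCC~\cite{Bing,Moise}. We write $I$ for the identity matrix. Our two main results are the following.

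\begin{thmA}
A nonempty compact $3$-manifold is homeomorphic to a self-affine $3$-manifold if and only if it embeds in $\R^3$ and each of its components has connected boundary.
\end{thmA}

\begin{thmB}
For a tame domain $M\subset\R^3$ with exterior $W$ the following are equivalent.
\begin{itemize}
\item[(i)] $M$ is equivalent to a self-affine $\Z^3$-tile.
\item[(ii)] $W$ is connected and $\pi_1(W)$ is free.
\item[(iii)] $W$ is a connected sum of handlebodies (a single handlebody if $M$ is connected).
\item[(iv)] For every large integer $N$, $M$ is equivalent to a self-affine $\Z^3$-tile $T(NI,\D)$.
\end{itemize}
\end{thmB}

The criterion in \cite{CT} tests one given tile. These theorems give the complete list of outcomes, and they show that the handlebody conjecture becomes true when the tile is replaced by its exterior. They are deduced from an obstruction and a construction that work in all dimensions. The obstruction needs no assumption on the embedding.

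\begin{thmC}
The exterior $W$ of a self-affine $n$-manifold is path connected and is the union of two open subsets that are contractible in $W$. In particular, $\pi_1(W)$ is free and all cup products of classes of positive degree in the cohomology of $W$ vanish.
\end{thmC}

\begin{thmD}
Let $M\subset\R^n$ be a smooth domain whose exterior splits into two balls. Then, for every large integer $N$, $M$ is equivalent to a self-affine $\Z^n$-tile $T(NI,\D)$.
\end{thmD}

Here splitting means that a hypersurface cuts the exterior into two balls (Definition~\ref{def:split}). For $n=3$ the necessary and the sufficient condition agree. For $n\ge4$ we do not close the gap between them, so we do not obtain a full classification. They do suffice to determine all possible homology groups (Theorem~\ref{thm:homology}). They also show that the complement of a closed connected submanifold of $\Sp^n$ of codimension at least two, other than a point, is self-affine exactly when the submanifold is a homotopy sphere (Theorem~\ref{thm:sub}).

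\subsection{An illustrative example}\label{sec:ex}
Drill a thin hole, knotted like a trefoil, from the top face of a cube to the bottom face. The result $M$ is the exterior of the trefoil knot. It is not a handlebody because its fundamental group is not free.

To turn $M$ into a lattice tile, one lets a finger of the tile below fill the hole, so that the tip of the finger touches the tile above. The hole is a through hole only as long as both of these neighbors are absent. In a stack of several tiles every hole is filled or blind, and the stack is merely a distorted box. Now enlarge the tile by a factor $N$, cut it into large boxes, and replace each box by such stacks. The distortion caused by this replacement does not depend on $N$. For large $N$ we therefore get an expanding map that sends the tile onto a union of its translates, and such a map is conjugate to multiplication by $N$. The conjugacy carries the tile onto a self-affine one.

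The complementary domain, a solid torus tied in a trefoil, behaves differently. Its exterior is $M$, so Theorem~\ref{thm:cat} shows that it is not equivalent to any self-affine $\Z^3$-tile.

The device of carving a hole into a cube and attaching the filling elsewhere is not new. It appears in \cite{Adams}, in \cite[Section~8.4]{CT}, and in \cite{BMR,BCKS}. The conjugacy argument is the classical one of Shub~\cite{Shub} for expanding maps.

\subsection{Outline of the paper}
In Section~\ref{sec:ext} we show that a self-affine manifold is an intersection of two cells (Proposition~\ref{prop:cells}) and deduce the obstruction.

Section~\ref{sec:models} introduces \emph{expanding models}. For them the canonical quotient map of \cite{CT} is a homeomorphism of $\R^n$ (Theorem~\ref{thm:conj}). We also give a way to produce such models (Proposition~\ref{prop:wall}).

In Section~\ref{sec:dents} we realize as self-affine tiles all \emph{dents} that are built from cubes (Theorem~\ref{thm:dent}) and reduce Theorem~\ref{thm:split} to this case.

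Section~\ref{sec:three} contains the classification in dimension three, and Section~\ref{sec:high} is devoted to higher dimensions.

\section{Exteriors of self-affine manifolds}\label{sec:ext}

In this section we compare the surroundings of two subtiles that lie at opposite ends of a tile. A \emph{closed $n$-cell} is the image of an embedding of the unit ball $\Dn^n$.

\subsection{Opposite subtiles}

\begin{proposition}\label{prop:cells}
For every self-affine $n$-manifold $T$ there are closed $n$-cells $B_+,B_-\subset\R^n$ that contain $T$ and satisfy $\inte B_+\cap\inte B_-=\inte T$.
\end{proposition}

\begin{proof}
Let $T=T(A,\D)$ and $\D_k=\D+A\D+\dots+A^{k-1}\D$. Iterating \eqref{eq:set} gives $A^kT=T+\D_k$. Each point of $T$ has a neighborhood in $T$ that is a closed $n$-cell, and the diameter of $A^{-k}T$ tends to zero. By Lebesgue's covering lemma we can fix $k$ such that each subtile $A^{-k}(T+d)$, $d\in\D_k$, lies in a closed $n$-cell $C_d\subset T$.

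Let $d_+$ be the largest and $d_-$ the smallest element of $\D_k$ in the lexicographic order, and put $B_\pm=A^kC_{d_\pm}-d_\pm$. Then
\[
T\subset B_\pm\subset T+(\D_k-d_\pm).
\]
The elements of $\D_k-d_+$ are lexicographically nonpositive and those of $\D_k-d_-$ are nonnegative, so these two sets have only $0$ in common. Hence $(B_+\cap B_-)\setminus T$ is contained in a finite union of sets $(T+a)\cap(T+b)$ with distinct $a,b\in\Z^n$. This union is nowhere dense because $T$ is a $\Z^n$-tile. Therefore the open set $(\inte B_+\cap\inte B_-)\setminus T$ is empty, and $\inte B_+\cap\inte B_-\subset\inte T$. The other inclusion is clear.
\end{proof}

\subsection{The category of the exterior}
A space has \emph{Lusternik--Schnirelmann category at most one} if it is the union of two open subsets whose inclusion maps are null-homotopic. It is classical that a path connected absolute neighborhood retract with this property has a free fundamental group, and that all cup products of classes of positive degree in its cohomology vanish; see \cite{Fox41} and \cite{CLOT}.

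\begin{theorem}\label{thm:cat}
The exterior $W$ of a self-affine $n$-manifold is path connected and is the union of two open subsets that are contractible in $W$. In particular, $\pi_1(W)$ is free and all cup products of classes of positive degree in the cohomology of $W$ vanish.
\end{theorem}

\begin{proof}
Call the tile $T$. By \cite{Brown62}, $\partial T=\partial T\times\{0\}$ has a collar $\partial T\times[0,2]$ in $T$. Put
\begin{equation}\label{eq:core}
T_0=T\setminus(\partial T\times[0,1)),\qquad U=\Sp^n\setminus T_0 .
\end{equation}
Pushing along the collar gives a deformation retraction $r\colon U\to W$. In particular $W$ is an absolute neighborhood retract.

Let $e_\pm\colon\Dn^n\to B_\pm$ parametrize the cells of Proposition~\ref{prop:cells}. Since $T_0$ is a compact subset of $\inte B_\pm$, there is $\rho<1$ with $T_0\subset e_\pm(\rho\Dn^n)$. Put $O_\pm=\Sp^n\setminus e_\pm(\rho\Dn^n)$. The boundary of $e_\pm(\rho\Dn^n)$ is bicollared, so $O_\pm$ is homeomorphic to $\R^n$ by the generalized Schoenflies theorem~\cite{Brown60}. Moreover,
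\[
W=(\Sp^n\setminus\inte B_+)\cup(\Sp^n\setminus\inte B_-)\subset O_+\cup O_-\subset U .
\]
Both sets $O_\pm$ contain $\infty$, so $W=r(O_+\cup O_-)$ is path connected. Composing a contraction of $O_\pm$ with $r$ contracts $W\cap O_\pm$ in $W$.
\end{proof}

\begin{corollary}\label{cor:hom}
Let $T$ be a self-affine $n$-manifold. Then $H_i(T;\Z)=0$ for $i\ge n-1$, and $H_{n-2}(T;\Z)$ and $H_{n-3}(T;\Z)$ are free. Each component of $T$ has connected boundary.
\end{corollary}

\begin{proof}
With the notation \eqref{eq:core} we have $T_0\cong T$ and $U\simeq W$. Alexander duality gives $\tilde H^i(T)\cong\tilde H_{n-1-i}(W)$. By Theorem~\ref{thm:cat}, $H^i(T)=0$ for $i\ge n-1$ and $H^{n-2}(T)\cong H_1(W)$ is free. The statements on homology follow from the universal coefficient theorem. If a component $C$ of $T$ has $s$ boundary components, the exact sequence
\[
\Z\cong H_n(C,\partial C)\to H_{n-1}(\partial C)\cong\Z^s\to H_{n-1}(C)=0
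\]
shows that $s\le1$. Also $s\ne0$, because $C\subset\R^n$.
\end{proof}

\section{Expanding models}\label{sec:models}

In this section we describe tiles that are equivalent to self-affine ones for dynamical reasons.

\subsection{Injectivity of the canonical quotient map}
The following is the notion of model from \cite[Section~2]{CT}, with the normalization $F(0)=0$ omitted and with condition (iii) added.

\begin{definition}[Expanding model]
An \emph{expanding model} for $(A,\D)$ consists of a $\Z^n$-tile $Z$ and a homeomorphism $F$ of $\R^n$ such that
\begin{itemize}
\item[(i)] $F(x+z)=F(x)+Az$ for all $x\in\R^n$ and $z\in\Z^n$,
\item[(ii)] $F(Z)=Z+\D$,
\item[(iii)] $F^{-1}$ has a Lipschitz constant $\theta<1$.
\end{itemize}
\end{definition}

For a general model the map $Q=\lim_k A^{-k}F^k$ is only a quotient map. Shub's argument~\cite{Shub} shows that (iii) makes it injective.

\begin{theorem}\label{thm:conj}
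If $(Z,F)$ is an expanding model for $(A,\D)$, then $T(A,\D)$ is a self-affine $\Z^n$-tile that is equivalent to $Z$.
\end{theorem}

\begin{proof}
By (i) the map $F-A$ is periodic and hence bounded. Since
\[
A^{-k-1}F^{k+1}-A^{-k}F^k=A^{-k-1}(F-A)F^k
\]
and $\sum_k\|A^{-k}\|<\infty$, the maps $A^{-k}F^k$ converge uniformly to a continuous map $Q$, and $c=\sup_x|Q(x)-x|$ is finite. Clearly $QF=AQ$, and $Q(x+z)=Q(x)+z$ for $z\in\Z^n$.

Suppose that $Q(x)=Q(y)$. Then $Q(F^kx)=Q(F^ky)$, so $|F^kx-F^ky|\le2c$ for all $k$. By (iii) we get $|x-y|\le2c\theta^k$ for all $k$, and thus $x=y$. Being injective and proper, $Q$ is a homeomorphism onto $\R^n$ by invariance of domain. Therefore $Q(Z)$ is a $\Z^n$-tile. Finally
\[
AQ(Z)=Q(F(Z))=Q(Z+\D)=Q(Z)+\D,
\]
which identifies $Q(Z)$ with $T(A,\D)$.
\end{proof}

\subsection{Expanding models from polycubes}
A \emph{polycube} is a finite union of closed $n$-cubes of a grid $m^{-1}\Z^n$, $m\in\mathbb N$. We write $X\ominus Y$ for the closure of $X\setminus Y$, denote the standard basis by $e_1,\dots,e_n$, and put
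\[
C=[0,1]^n,\qquad H=\{x\in\R^n\mid x_n\le0\},\qquad\Lambda=\Z^{n-1}\times\{0\}.
\]
The sets $C_z=C+z+\R e_n$ with $z\in\Lambda$ are called \emph{columns}.

\begin{definition}[Admissible polycube]\label{def:adm}
A polycube $B\subset C$ is \emph{admissible} if there is a bi-Lipschitz homeomorphism $h$ of $\R^n$ with
\[
h(H)=H\cup(B+\Lambda)
\]
that commutes with the translations in $\Lambda$, maps each column onto itself, and fixes all points with $|x_n|\ge2$. We associate with $B$ the polycube
\[
Z_B=(C\ominus B)\cup(B+e_n).
\]
\end{definition}

An admissible polycube is allowed to touch the top face of $C$, and it may do so along a complicated set. This is the source of all the topology in our examples.

\begin{proposition}\label{prop:wall}
If $B$ is admissible, then for every large integer $N$ there is a self-affine $\Z^n$-tile $T(NI,\D)$ that is equivalent to $Z_B$.
\end{proposition}

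\begin{proof}
Write $Z=Z_B$. Let $B$ be built from cubes of the grid $m^{-1}\Z^n$, and let $L\ge1$ be a Lipschitz constant for both $h$ and $h^{-1}$. For $j\in\Z$ put $H_j=h(H)+je_n$. As $H+je_n\subset H_j\subset H+(j+1)e_n$, these sets increase with $j$. Comparing grid cubes we find that
\begin{equation}\label{eq:layer}
Z+z+je_n=\overline{(H_{j+1}\setminus H_j)\cap\inte C_z}\qquad(z\in\Lambda,\ j\in\Z).
\end{equation}
In particular $Z$ is a $\Z^n$-tile, and each grid cube has exactly one $\Z^n$-translate in $Z$.

Fix an integer $N\ge4m$ with $N>2L$, and put $t_j=\lfloor jN/m\rfloor$. Then $t_{j+m}=t_j+N$ and
\[
t_{j+1}-t_j\ge\lfloor N/m\rfloor\ge\max\{4,N/(2m)\}.
\]
Let $\tau\colon\R\to\R$ be the piecewise linear interpolation of the values $\tau(j/m)=t_j$, and let $\Theta(x)=(\tau(x_1),\dots,\tau(x_n))$. We have $\Theta(x+z)=\Theta(x)+Nz$ for $z\in\Z^n$, and $\Theta^{-1}$ has Lipschitz constant $2/N$. The map $\Theta$ sends the grid cubes to the boxes $R=\prod_i[t_{j_i},t_{j_i+1}]$. For such a box set
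\[
R^\flat=\Z^n\cap\prod_i[t_{j_i},t_{j_i+1}),
\]
and let $\D$ be the union of the sets $R^\flat$ over all boxes $R\subset\Theta(Z)$. The sets $R^\flat$ partition $\Z^n$, and each box has exactly one $N\Z^n$-translate in $\Theta(Z)$. Hence $\D$ is a complete residue system modulo $N\Z^n$.

The slabs $\{|x_n-t_j|\le2\}$ have disjoint interiors. Define $g(x)=h(x-t_je_n)+t_je_n$ on the $j$-th slab and $g(x)=x$ outside the slabs. Then $g$ is a homeomorphism that preserves all slabs and columns and commutes with the translations in $N\Z^n$. Cutting a segment at the boundaries of the slabs shows that $g^{-1}$ has Lipschitz constant $L$. Moreover $g(H+t_je_n)=H_{t_j}$. Together with \eqref{eq:layer} this gives $g(R)=Z+R^\flat$ for each box $R$.

Consequently $F=g\circ\Theta$ satisfies $F(x+z)=F(x)+Nz$ and $F(Z)=Z+\D$, and $F^{-1}$ has Lipschitz constant $2L/N<1$. Thus $(Z,F)$ is an expanding model for $(NI,\D)$, and Theorem~\ref{thm:conj} applies.
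\end{proof}

\section{Dents and their realization}\label{sec:dents}

In this section we prove Theorem~\ref{thm:split}. We first realize a class of polycubes and then pass to smooth domains.

\subsection{Cubical dents}

\begin{definition}[Dent]
A nonempty compact set $M\subset H$ that is the closure of its interior is a \emph{dent} if there is a compactly supported bi-Lipschitz homeomorphism $b$ of $\R^n$ with $b(H)=H\ominus M$. A dent that is a polycube is called \emph{cubical}.
\end{definition}

For instance, the drilled cube of Section~\ref{sec:ex} is a dent if its top face is placed in $\partial H$. Indeed, $H\ominus M$ arises from $H$ by removing a cube and then attaching the filling of the hole along its lower end. Each of these steps is covered by the following standard lemma.

\begin{lemma}\label{lem:push}
Let $V\subset\R^n$ be closed and let $\beta\subset\R^n$ be a PL $n$-ball with a neighborhood $O$.
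\begin{itemize}
\item[(i)] Suppose that $V$ is a PL $n$-manifold near $\beta$ and that $V\cap\beta$ is a PL $(n-1)$-ball in $\partial V\cap\partial\beta$. Then some PL homeomorphism of $\R^n$ with compact support in $O$ maps $V$ onto $V\cup\beta$.
\item[(ii)] Suppose that $\beta$ is a box, that $V$ coincides with a half-space near $\beta$, and that $V\cap\beta$ is a facet of $\beta$. Let $\Pi$ be a hyperplane through the center of this facet. Then some bi-Lipschitz homeomorphism with compact support in $O$ maps $V$ onto $V\cup\beta$ and preserves both sides of $\Pi$, provided that $\Pi$ is perpendicular to the facet.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the ambient form of an elementary shelling and follows from the uniqueness of regular neighborhoods \cite[Chapter~3]{RS}. For (ii) take a slightly larger box $\beta'\subset O$ with $\beta\subset\inte\beta'$, and a point $p\in\Pi\cap\inte(V\cap\beta')$ on the normal through the center of the facet. The three sets $V\cap\beta'\subset(V\cup\beta)\cap\beta'\subset\beta'$ are star-shaped with respect to a small ball around $p$, so their radial functions $\rho_0\le\rho_1\le\rho_2$ are Lipschitz. Where $\rho_0<\rho_1$, the difference $\rho_2-\rho_1$ is bounded away from zero. On each ray from $p$ use the piecewise linear map that fixes $0$ and $[\rho_2,\infty)$ and sends $\rho_0$ to $\rho_1$.
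\end{proof}

\begin{theorem}\label{thm:dent}
Let $M$ be a cubical dent. Then, for every large integer $N$, $M$ is equivalent to a self-affine $\Z^n$-tile $T(NI,\D)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:wall} it suffices to find an admissible $B$ such that $Z_B$ is equivalent to $M$. We construct a finger whose tip touches the top of $C$, and then carve $M$ out of the tip.

\smallskip\noindent\emph{Step 1: the finger.}
Let $\Phi\subset\R^3$ be the union of the three boxes
\[
\beta_1=[1,4]\times[-3,3]\times[0,6],\quad
\beta_2=[4,9]\times[-2,2]\times[2,5],\quad
\beta_3=[6,8]\times[-1,1]\times[5,10],
\]
and set
\[
B_0=\{x\in C\mid (10x_1,10x_2,10x_n)\in\Phi\cup(\Phi+(0,10,0))\}.
\]
The box $\beta_1$ stands on the lower half-space of $\R^3$, a facet of $\beta_2$ lies in the interior of a facet of $\beta_1$, and a facet of $\beta_3$ lies in the interior of a facet of $\beta_2$. We apply Lemma~\ref{lem:push}(ii) three times, with $\Pi$ the plane on which the second coordinate vanishes. This gives a homeomorphism of $\R^3$ that is supported near $\Phi$, preserves both sides of $\Pi$, and adds $\Phi$ to the lower half-space. Scale it by $1/10$, extend it periodically in the two horizontal directions, and let it act trivially on $x_3,\dots,x_{n-1}$. The resulting map $h_0$ shows that $B_0$ is admissible.

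We claim that $Z_0=Z_{B_0}$ is a PL ball. It is the product of the corresponding set for $n=3$ with a cube, so let $n=3$. Then $B_0$ consists of two disjoint balls, the two halves of the finger. Each of them meets $\partial C$ in a disk, made up of a rectangle in the bottom face, a polygon in a side face, and a rectangle in the top face. Hence $C\ominus B_0$ is a ball. The bottom rectangles satisfy $1\le10x_1\le4$, whereas the top rectangles satisfy $6\le10x_1\le8$. Therefore each of the two balls forming $B_0+e_n$ meets $C\ominus B_0$ in a boundary disk, and the claim follows from Lemma~\ref{lem:push}(i).

\smallskip\noindent\emph{Step 2: carving the tip.}
Consider the open box
\[
O=\{x\mid 0.65<x_1<0.85,\ \ 0<x_2<0.1,\ \ 0.9<x_n<1.1,\ \ 0<x_i<1\text{ for }2<i<n\}.
\]
It lies in the interior of a column and misses $H$, and $O+e_n$ misses $C$. Inside $O$ we have
\begin{equation}\label{eq:local}
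B_0=\{x_1\le0.8,\ x_n\le1\},\qquad Z_0=\{x_1\ge0.8,\ x_n\le1\}.
\end{equation}
Shrink and translate $M$ and its homeomorphism $b$ by a rational similarity that takes $H$ to $H+e_n$. We may arrange that $M$ and the support of $b$ lie in $O\cap\{x_1<0.8\}$. Then $b(B_0)=B_0\ominus M$.

The set $M$ meets the hyperplane $x_n=1$, since otherwise $b(H+e_n)$ would have a disconnected complement. Among the grid cubes of $M$ that touch this hyperplane choose one, say $\prod_i[a_i-\ell,a_i]$, for which $a_1$ is maximal. Define the tube
\[
\gamma=[a_1,0.8]\times\prod_{1<i<n}\Big[a_i-\frac{2\ell}3,\,a_i-\frac\ell3\Big]\times\Big[1-\frac\ell3,\,1\Big]\subset O .
\]
By the choice of $a_1$, the set $M$ coincides near $\gamma$ with $\{x_1\le a_1,\ x_n\le1\}$. Put
\[
B=B_0\ominus(M\cup\gamma).
\]
Near $\gamma$ the polycube $B$ is the product of $[a_1,0.8]$ with a half-space from which a box-shaped notch has been cut. It meets $\gamma$ in all facets of $\gamma$ except the top and the two ends, that is, in an $(n-1)$-ball. Lemma~\ref{lem:push}(i) gives a PL homeomorphism $s$, supported in $O$, with $s(B)=B\cup\gamma=B_0\ominus M$. Thus $f=s^{-1}\circ b$ is bi-Lipschitz, is supported in $O$, and maps $B_0$ onto $B$. Composing $h_0$ with the $\Lambda$-periodic extension of $f$ shows that $B$ is admissible.

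\smallskip\noindent\emph{Step 3: the tile.}
We have $Z_B=(C\ominus B_0)\cup M\cup\gamma\cup(B+e_n)$. The map $x\mapsto f(x-e_n)+e_n$ fixes $C$ pointwise and sends $B_0+e_n$ onto $B+e_n$. Hence $Z_B$ is equivalent to $Z_0\cup\gamma\cup M$. By \eqref{eq:local}, $\gamma$ meets the ball $Z_0$ in one of its ends, so $Z_0\cup\gamma$ is a PL ball. This ball meets $M$ exactly in the other end of $\gamma$, near which $M$ is a PL manifold. By Lemma~\ref{lem:push}(i), $Z_0\cup\gamma\cup M$ is equivalent to $M$.
\end{proof}

\subsection{Approximation by polycubes}
It is known that smooth domains are isotopic to polycubes; see \cite[Section~3]{BCKS} and compare \cite{BHV}. We need a bi-Lipschitz version that respects a hyperplane, and we include a proof.

\begin{lemma}\label{lem:cub}
Let $\Omega\subset\R^n$ be a smooth domain that is symmetric with respect to $\partial H$. Then there is a compactly supported bi-Lipschitz homeomorphism $\psi$ of $\R^n$ such that $\psi(H)=H$ and $\psi(\Omega\cap H)$ is a polycube.
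\end{lemma}

\begin{proof}
Write $\Omega=\{\varphi\le0\}$, where $\varphi$ is smooth, proper, and even in $x_n$, and $|\nabla\varphi|\ge1$ on $\mathcal N=\{|\varphi|\le\delta\}$ for some $\delta>0$. Put $\eta=1/(4\sqrt n)$. Choose a smooth function $\chi\colon\R\to\R$ that vanishes on $[-\eta,\eta]$ and satisfies $t\chi(t)\ge0$ and $|\chi(t)-t|\le2\eta$. Let $\varepsilon$ be the reciprocal of a large integer and define
\[
P=\bigcup_{v\in\Omega\cap\varepsilon\Z^n}K_v,\qquad K_v=v+\Big[-\frac{3\varepsilon}4,\frac{3\varepsilon}4\Big]^n .
\]
This polycube is symmetric with respect to $\partial H$, so $P\cap H$ is a polycube too. For small $\varepsilon$ we have $\{\varphi\le-\delta/2\}\subset\inte P$ and $P\subset\{\varphi<\delta/2\}$.

Consider the smooth vector field $\xi$ with components
\[
\xi_j(x)=\chi(\partial_j\varphi(x))-\eta\sin(2\pi x_j/\varepsilon).
\]
Since $|\xi-\nabla\varphi|\le3\eta\sqrt n<1$, we have $\xi\cdot\nabla\varphi>0$ on $\mathcal N$. The flow lines of $\xi$ therefore identify $\mathcal N$ diffeomorphically with $\partial\Omega\times[-\delta,\delta]$, the second coordinate being $\varphi$. As $\xi_n=0$ on $\partial H$, the flow preserves $H$.

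We show that $\xi$ points out of $P$. Let $x\in\partial P$, and let $K_v$ be one of the cubes of $P$ that contain $x$. Call a pair $(j,\sigma)$ with $\sigma=\pm1$ \emph{active} for $v$ if $x_j=v_j+3\sigma\varepsilon/4$. There is at least one active pair. If $(j,\sigma)$ is active and $v'=v+\sigma\varepsilon e_j$ lies in $\Omega$, then $K_{v'}$ contains $K_v$ near $x$, and $v'$ has fewer active pairs. So, near $x$, the set $P$ is the union of those $K_v\ni x$ for which $v+\sigma\varepsilon e_j\notin\Omega$ for all active pairs. We call such $v$ \emph{essential}.

Let $(j,\sigma)$ be active for an essential $v$. Then $\varphi(v)\le0<\varphi(v+\sigma\varepsilon e_j)$. By the mean value theorem and the uniform continuity of $\nabla\varphi$ on compact sets, $\sigma\,\partial_j\varphi(x)>-\eta$ if $\varepsilon$ is small enough, independently of $x$. Hence $\sigma\chi(\partial_j\varphi(x))\ge0$. Since $\sin(2\pi x_j/\varepsilon)=-\sigma$, we get $\sigma\xi_j(x)\ge\eta$. Near $x$ the set $P$ is given by $f\le0$, where
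\[
f(y)=\min_{v\text{ essential}}\ \ \max_{(j,\sigma)\text{ active for }v}\sigma(y_j-x_j),
\]
and this Lipschitz function increases at rate at least $\eta/2$ along the flow near $x$.

It follows that a flow line can meet $\partial P$ only by passing from $\inte P$ to the complement of $P$, and that the crossing time is locally Lipschitz. Thus each flow line in $\mathcal N$ meets $\partial P$ exactly once, and
\[
P\cap\mathcal N=\{(y,t)\in\partial\Omega\times[-\delta,\delta]\mid t\le u(y)\}
\]
for a Lipschitz function $u$ with $|u|\le\delta/2$. Let $\psi$ be the identity outside $\mathcal N$. On $\{y\}\times[-\delta,\delta]$ let it be the piecewise linear map that fixes the endpoints and sends $0$ to $u(y)$. Then $\psi$ is bi-Lipschitz, $\psi(H)=H$, and $\psi(\Omega)=P$.
\end{proof}

\subsection{Exteriors that split into two balls}
The next definition is a smooth version of a ball covering with two elements in the sense of Kobayashi and Tsukui~\cite{KT}.

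\begin{definition}[Splitting into two balls]\label{def:split}
Let $W$ be the exterior of a smooth domain. We say that $W$ \emph{splits into two balls} if there is a nonempty compact smooth hypersurface $X\subset W$, transverse to $\partial W$ and with $\partial X=X\cap\partial W$, that cuts $W$ into two pieces $W_+$ and $W_-$ with $W_+\cap W_-=X$, each of which is diffeomorphic to $\Dn^n$ once its corners are rounded.
\end{definition}

The hypersurface $X$ need not be connected. Below we use collars, isotopy extension, and the disk theorem, according to which any two smooth closed $n$-balls in $\Sp^n$ are ambient isotopic; see \cite[Chapter~8]{Hirsch76}.

\begin{lemma}\label{lem:normal}
If the exterior of a smooth domain $M$ splits into two balls, then $M$ is equivalent to a dent of the form $\Omega\cap H$, where $\Omega$ is a smooth domain that is symmetric with respect to $\partial H$.
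\end{lemma}

\begin{proof}
Choose a collar $\partial M\times[0,2]$ in $M$ such that $X\cup(\partial X\times[0,2])$ is smooth, and put $Y=W_+\cap\partial M$. Round the corner of $W_+\cup(Y\times[0,1])$ along $\partial X\times\{1\}$. This gives a smooth ball $D\subset\Sp^n$ with $D\cap W=W_+$ whose boundary is transverse to $\partial M$. The set $M'=M\ominus D$ is obtained from $M$ by removing a collar over $Y$. Hence some homeomorphism of $\Sp^n$ maps $M$ onto $M'$. Note that $\Sp^n\setminus\inte D=M'\cup W_-$.

By the disk theorem we can move the whole configuration by a diffeomorphism so that $\Sp^n\setminus\inte D=H\cup\{\infty\}$ and $\infty$ is an interior point of $X$. Now
\[
M'=M\cap H,\qquad W_-=(H\ominus M')\cup\{\infty\}.
\]
By the uniqueness of collars we may also assume that $\partial M$ is vertical near $\partial H$. The union $\Omega$ of $M'$ and its mirror image is then a smooth domain with $M'=\Omega\cap H$.

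Near $\partial X$ the pair $(\R^n,W_-)$ is the product of $\partial X$ with the pair formed by a plane and a quadrant. So a compactly supported bi-Lipschitz homeomorphism of $\R^n$ rounds the corners of $W_-$. It turns $W_-$ into a smooth ball $D'$ that agrees with $H\cup\{\infty\}$ near $\infty$. Both of these balls can be shrunk onto one and the same small ball by ambient isotopies that are stationary near $\infty$. Hence some compactly supported diffeomorphism of $\R^n$ maps $H$ onto $D'\setminus\{\infty\}$. This proves that $M'$ is a dent.

We have found a homeomorphism of $\Sp^n$ that maps the original domain onto $M'$. As $W$ is connected, so is $\Sp^n\setminus M'$. After composing with a homeomorphism supported in this set we may therefore assume that $\infty$ is fixed.
\end{proof}

\begin{theorem}\label{thm:split}
Let $M\subset\R^n$ be a smooth domain whose exterior splits into two balls. Then, for every large integer $N$, $M$ is equivalent to a self-affine $\Z^n$-tile $T(NI,\D)$.
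\end{theorem}

\begin{proof}
By Lemma~\ref{lem:normal}, $M$ is equivalent to a dent $M'=\Omega\cap H$, say $b(H)=H\ominus M'$. Let $\psi$ be as in Lemma~\ref{lem:cub}. Then $\psi(b(H))=H\ominus\psi(M')$, so $\psi(M')$ is a cubical dent. The result follows from Theorem~\ref{thm:dent}.
\end{proof}

\section{Self-affine $3$-manifolds}\label{sec:three}

In dimension three the conditions of Theorems~\ref{thm:cat} and~\ref{thm:split} are equivalent. We prove this first and then derive the classification. The topological, PL, and smooth categories need not be distinguished here~\cite{Moise}. The $3$-ball counts as a handlebody.

\subsection{Topological preliminaries}

\begin{lemma}\label{lem:free}
Let $W$ be the exterior of a smooth domain in $\R^3$. If $W$ is connected and $\pi_1(W)$ is free, then $W$ is a connected sum of handlebodies.
\end{lemma}

\begin{proof}
Write $W$ as a connected sum of prime manifolds $W_i\ne\Sp^3$ \cite[Chapter~3]{Hempel}. By Alexander's theorem each smooth $2$-sphere in $\Sp^3$ bounds two balls. Hence every $W_i$ embeds in $\Sp^3$ and has nonempty boundary. The group $\pi_1(W_i)$ is a free factor of $\pi_1(W)$ and is therefore free.

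A compact prime $3$-manifold whose fundamental group is free and nontrivial is either a $2$-sphere bundle over the circle or a cube with handles \cite[Theorem~5.2]{Hempel}. So $W_i$ is a handlebody if $\pi_1(W_i)\ne1$. If $\pi_1(W_i)=1$, then $\partial W_i$ consists of spheres. By Alexander's theorem $W_i$ is then a punctured $3$-sphere and, being prime, a ball.
\end{proof}

\begin{lemma}\label{lem:sum}
A connected sum of handlebodies splits into two balls.
\end{lemma}

\begin{proof}
A handlebody of genus $g$ consists of two balls joined by $g+1$ one-handles, and the cocores of these handles split it into two balls. Suppose that $W$ and $W'$ split along $X$ and $X'$. Form the connected sum using small balls that meet $X$ and $X'$ in equatorial disks, and match the hemispheres in $W_\pm$ with those in $W'_\pm$. Both orientations of the gluing are available, as we can compose it with a reflection that preserves the hemispheres. The hypersurface $X\#X'$ cuts $W\#W'$ into the boundary connected sum of $W_+$ and $W'_+$ and that of $W_-$ and $W'_-$. These are balls.
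\end{proof}

We also need the re-embedding theorem of Fox.

\begin{proposition}[\cite{Fox48}]\label{prop:fox}
Every tame compact connected $3$-manifold in $\Sp^3$ is homeomorphic to a tame one whose exterior is a disjoint union of handlebodies.
\end{proposition}

\subsection{The classification}

\begin{theorem}\label{thm:embed}
For a tame domain $M\subset\R^3$ with exterior $W$ the following are equivalent.
\begin{itemize}
\item[(i)] $M$ is equivalent to a self-affine $\Z^3$-tile.
\item[(ii)] $W$ is connected and $\pi_1(W)$ is free.
\item[(iii)] $W$ is a connected sum of handlebodies (a single handlebody if $M$ is connected).
\item[(iv)] For every large integer $N$, $M$ is equivalent to a self-affine $\Z^3$-tile $T(NI,\D)$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $M$ is smooth. By Theorem~\ref{thm:cat}, (i) implies (ii). By Lemma~\ref{lem:free}, (ii) implies (iii). Here each summand contributes one component of $\partial W$, and $\partial W$ is connected if $M$ and $W$ are, since every closed surface separates $\Sp^3$. Lemma~\ref{lem:sum} and Theorem~\ref{thm:split} show that (iii) implies (iv), and (iv) contains (i).
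\end{proof}

\begin{theorem}\label{thm:homeo}
A nonempty compact $3$-manifold is homeomorphic to a self-affine $3$-manifold if and only if it embeds in $\R^3$ and each of its components has connected boundary.
\end{theorem}

\begin{proof}
The conditions are necessary by Corollary~\ref{cor:hom}. Conversely, let $M\subset\R^3$ satisfy them. Removing an open collar of $\partial M$ gives a homeomorphic domain with bicollared boundary, so we may assume that $M$ is tame. By Proposition~\ref{prop:fox} each component can be re-embedded so that its exterior is a disjoint union of handlebodies. There is only one handlebody, because the boundary of the component is connected. Place the re-embedded components in pairwise disjoint balls of $\R^3$. The exterior of their union is a connected sum of handlebodies, and Theorem~\ref{thm:embed} applies.
\end{proof}

\begin{example}\label{ex:knots}
The complement of an open regular neighborhood of any finite connected tame graph in $\Sp^3$ is equivalent to a self-affine $\Z^3$-tile (we put $\infty$ on the graph). In particular this holds for all knot exteriors. The group of a nontrivial knot is not free, so Conjecture~1 of \cite{CT} is false. This also answers the question raised in \cite{BMR}: each of the rep-tiles constructed there is homeomorphic to a self-affine tile.

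On the other hand, a tubular neighborhood of a tame knot or link is equivalent to a self-affine $\Z^3$-tile only if the link group is free, that is, only if the link is trivial. Every knotted solid torus is isotopic to a rep-tile \cite{BCKS}, so the restriction to translations makes an essential difference.
\end{example}

\begin{remark}
Theorem~\ref{thm:homeo} has no tameness hypothesis, and Theorem~\ref{thm:embed} also constrains tiles that may be wild. If $T$ is any self-affine $3$-manifold, the domain $T_0$ in \eqref{eq:core} is tame, and its exterior is homotopy equivalent to that of $T$. Hence the exterior of $T_0$ is a connected sum of handlebodies.
\end{remark}

\section{Self-affine manifolds in higher dimensions}\label{sec:high}

In this section $n\ge3$ is again arbitrary. We give three applications of Theorems~\ref{thm:cat} and~\ref{thm:split}, two of which are exact criteria.

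\subsection{Products and homology}
Whatever prevents a smooth domain from being self-affine disappears when it is multiplied by an interval.

\begin{theorem}\label{thm:product}
For every smooth domain $Y\subset\R^{n-1}$, the product $Y\times[-1,1]$ is equivalent to a self-affine $\Z^n$-tile. In particular, every nonempty compact polyhedron in $\R^{n-1}$ is homotopy equivalent to a self-affine $n$-manifold.
\end{theorem}

\begin{proof}
Round the corners of $Y\times[-1,1]$. The sphere $\partial H\cup\{\infty\}$ cuts the exterior into two pieces. Each arises from a hemisphere of $\Sp^n$ by removing a collar over $Y$, and is therefore a ball. Now use Theorem~\ref{thm:split}. For the second statement let $Y$ be a smooth regular neighborhood of the polyhedron~\cite{Hirsch62}.
\end{proof}

For $n\ge4$ take a polyhedral trefoil exterior in $\R^3\subset\R^{n-1}$. The resulting self-affine $n$-manifold has a fundamental group that is not free. Together with Example~\ref{ex:knots} this refutes Conjecture~2 of \cite{CT} for every $n\ge3$. The next theorem shows that allowing all handles of index less than $n-2$ would not save the conjecture.

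\begin{theorem}\label{thm:homology}
Let $G_0,G_1,\dots$ be finitely generated abelian groups. There is a self-affine $n$-manifold $T$ with $\tilde H_i(T;\Z)\cong G_i$ for all $i$ if and only if $G_i=0$ for $i\ge n-1$ and $G_0$, $G_{n-3}$, and $G_{n-2}$ are free.
\end{theorem}

\begin{proof}
Necessity is Corollary~\ref{cor:hom}. For sufficiency we use Theorem~\ref{thm:product}. Polyhedra can be placed side by side and joined by segments. It is thus enough to find in $\R^{n-1}$ the spheres $\Sp^i$ for $0\le i\le n-2$, which is trivial, and polyhedra whose only nonzero reduced homology group is $H_i=\Z/q\Z$, for $q\ge2$ and $1\le i\le n-4$.

Take a solid torus in the boundary of a $4$-cube, and on its boundary a simple closed curve that winds $q$ times around the core. Join the curve to the core by the mapping cylinder of the projection, and cone it off to the center of the cube. This can be done piecewise linearly and settles $i=1$ in $\R^4$. Suspending $i-1$ times gives the required polyhedron in $\R^{i+3}\subset\R^{n-1}$.
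\end{proof}

\begin{example}
For $n\ge4$ let $M$ be the complement of an open tubular neighborhood of a smooth projective plane in $\Sp^n$. Then $M$ embeds in $\R^n$ and has connected boundary. By Alexander duality $H^{n-2}(M)\cong\Z/2\Z$, so $H_{n-3}(M)$ has torsion, and $M$ is not even homotopy equivalent to a self-affine $n$-manifold. Hence the statement of Theorem~\ref{thm:homeo} fails in every dimension $n\ge4$.
\end{example}

\subsection{Complements of submanifolds}
The result on knot exteriors has the following extension.

\begin{theorem}\label{thm:sub}
Let $K\subset\Sp^n$ be a closed connected smooth submanifold of dimension $k$, where $1\le k\le n-2$ and $\infty\in K$. Let $M$ be the complement of an open tubular neighborhood of $K$. Then $M$ is equivalent to a self-affine $\Z^n$-tile if and only if $K$ is a homotopy sphere.
\end{theorem}

\begin{proof}
The exterior $W$ of $M$ is a disk bundle over $K$. Suppose that $M$ is equivalent to a self-affine $\Z^n$-tile; we may assume that $k\ge2$. By Theorem~\ref{thm:cat}, all cup products of positive degree classes of $K$ vanish. Poincar\'e duality over $\Z/2\Z$ gives $H^i(K;\Z/2\Z)=0$ for $0<i<k$. In particular $K$ is orientable, and the same argument applies over every field. So $K$ is a homology sphere. Its fundamental group is free and has trivial abelianization, hence it is trivial. Therefore $K$ is a homotopy sphere.

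Conversely, let $K$ be a homotopy sphere. Cut it into a smooth disk $\Delta_+$ and the contractible remainder $\Delta_-$. This cuts $W$ into the pieces $W_\pm\cong\Delta_\pm\times\Dn^{n-k}$, and $W_+$ is a ball. If $k\le3$, then $\Delta_-$ is a disk as well; for $k=3$ this is Perelman's theorem (see \cite{MT}). If $k\ge4$, then $n\ge6$ and $W_-$ is a compact contractible manifold with simply connected boundary. It is a ball by the $h$-cobordism theorem \cite[Section~9]{Milnor}. In all cases Theorem~\ref{thm:split} applies.
\end{proof}

\subsection{Open problems}
Proposition~\ref{prop:cells} covers the exterior of a self-affine manifold by the complements of two cells, and these complements may overlap. Theorem~\ref{thm:split} needs two balls that meet only along their boundaries. We have not been able to remove this discrepancy for $n\ge4$.

\begin{question}
Let $n\ge4$, and let $M\subset\R^n$ be a smooth domain whose interior is the intersection of the interiors of two closed $n$-cells. Is $M$ equivalent to a self-affine $\Z^n$-tile?
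\end{question}

In dimension three, only wild embeddings are left unclassified by Theorem~\ref{thm:embed}. The wild tile in \cite[Section~8.2]{CT} is not a manifold, and we know of no wild example that is.

\begin{question}
Is every self-affine $3$-manifold tame?
\end{question}

\end{document}
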